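\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[A short proof of the PDE hierarchy for directed polymers]{A short proof of the PDE hierarchy for directed polymers in random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

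\begin{abstract}
Gu and Henderson showed that the annealed $n$-point endpoint densities of a Brownian directed polymer in a Gaussian environment solve a hierarchy of PDEs. We give a short proof, in which one computation covers both spatially smooth noise and spacetime white noise in $d=1$. We add $\eps$ to the partition function and apply It\^o's formula to finitely many Fourier modes. Removing $\eps$ takes a single bound on the replica overlap, and the second equation of the hierarchy supplies it. The proof uses no negative moments of the partition function and allows any starting distribution.
\end{abstract}

\maketitle

\section{Introduction}

A directed polymer is a random path reweighted by the energy that it collects in a random environment; see \cite{Com} for background. Its endpoint density is a ratio. The numerator solves a linear stochastic heat equation, and the denominator, the partition function, is the total mass of that solution. Each moment of the numerator satisfies a closed equation. Gu and Henderson \cite{GH} found the corresponding statement for the ratio: its $n$-th moment satisfies a linear equation that involves the moments of orders $n+1$ and $n+2$.

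Formally, their result is the quotient rule of It\^o calculus. The difficulty lies in justifying it for spacetime white noise, where the interaction is a Dirac function and one has to control division by a partition function that may be small. In this paper we show that the hierarchy provides this control by itself.

\subsection{Main result}

Let $\eta$ be a spacetime white noise on $(0,\infty)\times\R^d$, with probability $\bfP$ and expectation $\bfE$. The environment is the spatial convolution $\eta_\phi=\phi\star\eta$. Its covariance is $\delta(t-s)R(x-y)$, where $R(x)=\int\phi(x+y)\phi(y)dy$. As in \cite{GH}, there are two cases:
\begin{itemize}
\item \emph{colored noise}: $d\geq1$, $0\leq\phi\in C_c^\infty(\R^d)$ and $\int\phi=1$, so that $0\leq R\leq R(0)$;
\item \emph{white noise}: $d=1$ and $\phi=R=\delta$.
\end{itemize}

Fix $\beta>0$ and a Borel probability measure $\mu_0$ on $\R^d$. Let $\E_{\mu_0}$ be the expectation over a Brownian motion $w$, independent of $\eta$, with $w_0\sim\mu_0$. For $t>0$ put
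\begin{equation}\label{e.defu}
u(t,x)=\E_{\mu_0}\Big[\delta(w_t-x)\,{:}\exp\Big(\beta\int_0^t\eta_\phi(s,w_s)ds\Big){:}\Big].
\end{equation}
For colored noise, the Wick exponential ${:}\exp{:}$ is the ordinary exponential multiplied by $e^{-\beta^2R(0)t/2}$. For white noise, \eqref{e.defu} stands for the series \eqref{e.chaos} below. The partition function, the quenched endpoint density and the $n$-point densities are
\[
Z(t)=\int_{\R^d}u(t,x)dx,\qquad q(t,x)=\frac{u(t,x)}{Z(t)},\qquad Q_n(t,\x)=\bfE\prod_{j=1}^nq(t,x_j),
\]
where $\x=(x_1,\ldots,x_n)$. We set $q(t,\cdot)=0$ if $Z(t)=0$. The proof will show that this event has probability zero.

To a function $f$ of $\x\in\R^{nd}$, which may also depend on time, we associate
\begin{equation}\label{e.deffk}
\begin{aligned}
f_{0,R}(\x)&=f(\x)\textstyle\sum_{1\leq i<j\leq n}R(x_i-x_j),\\
f_{1,R}(\x,y)&=-nf(\x)\textstyle\sum_{i=1}^nR(x_i-y),\\
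f_{2,R}(\x,y,z)&=\tfrac12n(n+1)f(\x)R(y-z).
\end{aligned}
\end{equation}
The following is \cite[Theorem 1.1]{GH}. It is stated there for $\mu_0=\delta$ and for $\mu_0$ with a continuous, compactly supported density.

\begin{theorem}\label{t.main}
In both cases, for all $n\geq1$, $T>0$ and $f\in C_b^{1,2}([0,T]\times\R^{nd})$,
\begin{equation}\label{e.main}
\begin{aligned}
\la f(T),Q_n(T)\ra=\la f(0),\mu_0^{\otimes n}\ra&+\int_0^T\la(\partial_t+\tfrac12\Delta)f(t),Q_n(t)\ra dt\\
&+\beta^2\sum_{k=0}^2\int_0^T\la f_{k,R}(t),Q_{n+k}(t)\ra dt,
\end{aligned}
\end{equation}
and every integral converges absolutely. That is, $\{Q_n\}_{n\geq1}$ is a weak solution of
\[
\begin{aligned}
\partial_tQ_n={}&\tfrac12\Delta Q_n+\beta^2\sum_{i<j}R(x_i-x_j)Q_n-\beta^2n\sum_{i=1}^n\int R(x_i-y)Q_{n+1}(t,\x,y)dy\\
&+\beta^2\tfrac{n(n+1)}2\iint R(y-z)Q_{n+2}(t,\x,y,z)dydz,\qquad Q_n(0)=\mu_0^{\otimes n}.
\end{aligned}
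\]
\end{theorem}

\subsection{Discussions}

The proof in \cite{GH} has two stages. For colored noise, It\^o's formula is applied to $n$ Brownian replicas and their weights. White noise is then reached as a limit of colored hierarchies. In that limit an approximate Dirac function is paired with a density that is itself changing, so the argument establishes uniform Gaussian bounds on the approximating densities, their locally uniform convergence, and the continuity of $Q_n$. These rest on moment bounds of all orders \cite{CHu}, on $L^p$ convergence of the mollified solutions \cite{BC}, and on negative moment bounds that are uniform in the mollification \cite{HL}.

Our proof has no second stage and uses none of these results. We leave the noise as it is and replace $q$ by $u/(Z+\eps)$. Since $d(Z+\eps)=dZ$, the moments of this sub-probability density satisfy \emph{exactly the same} hierarchy, and the denominator is now harmless. The density increases to $q$ as $\eps\downarrow0$, so all that is needed is a uniform bound on the expected overlap. For colored noise the bound is trivial. For white noise it follows from the equation with $n=2$ and Plancherel's identity. The only moment of $u$ that we estimate is the second.

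We add some comments on related work and on the scope of the argument.

\begin{remark}
The It\^o computation is in substance that of \cite{GH}, and before it that of Carmona and Hu \cite[Theorem 3.1]{CH} for a polymer on the lattice. On the torus, Gu and Komorowski \cite[Proposition 3.2]{GK} derive an SPDE for $q$ when the noise is smooth, and a stationary version of the hierarchy is studied in \cite{BGK}. The treatment of white noise in \cite{GK} also relies on approximation and on negative moments.
\end{remark}

\begin{remark}
Two of our devices have precedents. Regularizing the total mass before applying It\^o's formula is familiar from nonlinear filtering; see \cite[Chapter 3]{BaC}. Extracting information on the overlap from the two-replica equation goes back to \cite{CH}, where the goal is a lower bound, namely localization. We have not seen that equation used, as in Lemma~\ref{l.overlap}, for an upper bound that replaces negative moments.
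\end{remark}

\begin{remark}
Strict positivity for the stochastic heat equation is due to Mueller \cite{Mue}. We do not use it, and we recover $Z(T)>0$ as a special case of \eqref{e.main}. On the other hand, our argument does not give the pointwise bounds on $Q_n$ that \cite{GH} uses in its applications. These are not part of Theorem~\ref{t.main}, and we do not revisit the applications.
\end{remark}

\subsubsection*{Organization of the paper}
Section~\ref{s.she} lists the three standard properties of $u$ that we need, and Section~\ref{s.proof} proves Theorem~\ref{t.main}. For completeness, Appendix~\ref{s.app} derives the three properties from the definition.

\subsection{Notation and conventions}

(i) We write $\la f,g\ra=\int fg$, with no complex conjugation, and similarly when $g$ is a measure. Brackets $[\cdot,\cdot]$ of complex semimartingales are also bilinear.

(ii) When $R=\delta$, integrating against $R(x-y)$ means setting $y=x$. This makes sense in \eqref{e.main} because $Q_n$ is defined at every point.

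(iii) The \emph{overlap} of a function $p\geq0$ is $\cR(p)=\la p,R\star p\ra$. For white noise it equals $\int p^2$.

(iv) $G_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$ is the heat kernel, and $e_\xi(x)=e^{\ii\xi\cdot x}$.

(v) $C_b^{1,2}$ consists of the functions for which $f,\partial_tf,\nabla f,\nabla^2f$ are continuous and bounded.

\section{Directed polymer and stochastic heat equation}\label{s.she}

Stochastic integrals are It\^o--Walsh integrals \cite{Wal}. For predictable $g$ and $h$, the integrals of $g$ and $h$ against $\eta_\phi$ up to time $t$ have bracket $\int_0^t\la g(s),R\star h(s)\ra ds$.

For $0<s_1<\dots<s_k<t$, let $p_k(\mathbf s,\mathbf y;t,x)$ be the density of $(w_{s_1},\ldots,w_{s_k},w_t)$ at $(y_1,\ldots,y_k,x)$. Then
\begin{equation}\label{e.chaos}
u(t,x)=\sum_{k\geq0}\beta^k\int_{0<s_1<\dots<s_k<t}\int_{\R^{kd}}p_k(\mathbf s,\mathbf y;t,x)\prod_{j=1}^k\eta_\phi(ds_j,dy_j).
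\end{equation}
For white noise this is the definition of $u$; see also \cite{AKQ}. For colored noise it results from expanding the exponential martingale in \eqref{e.defu} into iterated integrals and averaging over $w$. The series is the Picard expansion of
\[
\partial_tu=\tfrac12\Delta u+\beta u\eta_\phi,\qquad u(0)=\mu_0,
\]
and we work with a predictable version of it. We use only the following facts.

\begin{lemma}\label{l.she}
In both cases:
\begin{enumerate}
\item[(a)] $u\geq0$;
\item[(b)] $\bfE\int_0^T\cR(u(t))dt<\infty$ for every $T>0$;
\item[(c)] for each $\xi\in\R^d$, the process $U_\xi(t)=\la e_\xi,u(t)\ra$ has a continuous modification, with $U_\xi(0)=\la e_\xi,\mu_0\ra$ and
\[
dU_\xi=-\tfrac12|\xi|^2U_\xi\,dt+\beta\int_{\R^d}e_\xi(x)u(t,x)\eta_\phi(dt,dx).
\]
\end{enumerate}
\end{lemma}

Note that $Z=U_0$. The continuous modification agrees with $U_\xi$ almost surely at each fixed time, and hence $dt\otimes\bfP$-almost everywhere, so we do not distinguish the two.

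\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

For $\eps>0$ define
\begin{equation}\label{e.defqeps}
q^\eps(t,\cdot)=\frac{Z(t)}{Z(t)+\eps}\,q(t,\cdot),\qquad q^\eps(0)=\frac{\mu_0}{1+\eps},
\end{equation}
and let $q^0=q$, with $q^0(0)=\mu_0$. Then $q^\eps(t,\cdot)=u(t,\cdot)/(Z(t)+\eps)$ almost everywhere, its mass is at most $1$, and $q^\eps\uparrow q$ as $\eps\downarrow0$. Since $\cR(q^\eps)\leq\eps^{-2}\cR(u)$, Lemma~\ref{l.she}(b) gives
\begin{equation}\label{e.defA}
A_\eps:=\bfE\int_0^T\cR(q^\eps(t))dt<\infty\qquad\text{for }\eps>0.
\end{equation}

For a bounded function $f$ on $\R^{nd}$ and $p\geq0$ with $\int p\leq1$ and $\cR(p)<\infty$, collect the interaction terms in
\[
\cB(f,p)=\sum_{k=0}^2\la f_{k,R},p^{\otimes(n+k)}\ra .
\]
In each summand of \eqref{e.deffk}, $R$ couples two variables, and each of the other variables integrates to at most $1$. The absolute values of the coefficients add up to $\frac{n(n-1)}2+n^2+\frac{n(n+1)}2=2n^2$. Therefore
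\begin{equation}\label{e.bdB}
|\cB(f,p)|\leq\sum_{k=0}^2\la|f_{k,R}|,p^{\otimes(n+k)}\ra\leq2n^2\|f\|_\infty\cR(p).
\end{equation}
The defect in the hierarchy for $q^\eps$ is
\[
\begin{aligned}
\Lambda_\eps(f)={}&\bfE\la f(T),q^\eps(T)^{\otimes n}\ra-\la f(0),q^\eps(0)^{\otimes n}\ra\\
&-\bfE\int_0^T\Big(\la(\partial_t+\tfrac12\Delta)f(t),q^\eps(t)^{\otimes n}\ra+\beta^2\cB(f(t),q^\eps(t))\Big)dt.
\end{aligned}
\]
By \eqref{e.bdB} and Fubini's theorem, it suffices to prove that $A_0<\infty$ and $\Lambda_0(f)=0$.

\subsection{The hierarchy for plane waves}

\begin{lemma}\label{l.ito}
Let $\eps>0$, $n\geq1$, and $f(t,\x)=e^{\ii\tau t}\prod_{j=1}^ne_{\xi_j}(x_j)$ with $\tau\in\R$ and $\xi_j\in\R^d$. Then $\Lambda_\eps(f)=0$.
\end{lemma}

\begin{proof}
Write $V_j=\la e_{\xi_j},q^\eps\ra=U_{\xi_j}/(Z+\eps)$, so that $|V_j|\leq1$ and
\[
X(t):=\la f(t),q^\eps(t)^{\otimes n}\ra=e^{\ii\tau t}\,U_{\xi_1}(t)\cdots U_{\xi_n}(t)\,(Z(t)+\eps)^{-n}.
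\]
By Lemma~\ref{l.she}(c), for all $\xi,\xi'$, including $0$,
\[
d[U_\xi,U_{\xi'}]=\beta^2(Z+\eps)^2\la e_\xi q^\eps,R\star(e_{\xi'}q^\eps)\ra dt .
\]
As $Z+\eps\geq\eps$, we may apply It\^o's formula to the function $a_1\cdots a_nz^{-n}$. Its nonzero second derivatives are of three types: $\partial_{a_i}\partial_{a_j}$ with $i\neq j$, $\partial_{a_i}\partial_z$, and $\partial_z^2$. We obtain
\[
\begin{aligned}
dX={}&dM+\Big(\ii\tau-\tfrac12\sum_j|\xi_j|^2\Big)X\,dt
+\beta^2e^{\ii\tau t}\bigg(\sum_{i<j}\la e_{\xi_i}q^\eps,R\star(e_{\xi_j}q^\eps)\ra\prod_{l\neq i,j}V_l\\
&-n\sum_i\la e_{\xi_i}q^\eps,R\star q^\eps\ra\prod_{l\neq i}V_l+\frac{n(n+1)}2\cR(q^\eps)\prod_lV_l\bigg)dt,
\end{aligned}
\]
where $M(0)=0$ and
\[
dM=\beta e^{\ii\tau t}\int_{\R^d}\Big(\sum_ie_{\xi_i}(x)\prod_{l\neq i}V_l-n\prod_lV_l\Big)q^\eps(t,x)\,\eta_\phi(dt,dx).
\]
The first drift term is $\la(\partial_t+\frac12\Delta)f,(q^\eps)^{\otimes n}\ra$. The remaining three are $\beta^2\la f_{k,R},(q^\eps)^{\otimes(n+k)}\ra$ for $k=0,1,2$. The integrand of $M$ has modulus at most $2n\beta q^\eps$, so $M$ is a square-integrable martingale by \eqref{e.defA}. Integrating over $[0,T]$ and taking the expectation gives $\Lambda_\eps(f)=0$.
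\end{proof}

\subsection{The hierarchy bounds the overlap}

\begin{lemma}\label{l.overlap}
We have $A_0\leq R(0)T$ for colored noise, and $A_0\leq\sqrt T+4\beta^2T$ for white noise.
\end{lemma}

\begin{proof}
For colored noise, $\cR(q)\leq R(0)$. For white noise, fix $\eps>0$ and let
\[
a(\xi)=\bfE\int_0^T|\la e_\xi,q^\eps(t)\ra|^2dt\leq T .
\]
Apply Lemma~\ref{l.ito} with $n=2$ and $f=e^{\ii\xi(x_1-x_2)}$. Here $\frac12\Delta f=-\xi^2f$ and $\la f,(q^\eps)^{\otimes2}\ra=|\la e_\xi,q^\eps\ra|^2\in[0,1]$. Dropping the term at time $T$ and using \eqref{e.bdB}, we get
\[
\xi^2a(\xi)\leq1+8\beta^2A_\eps .
\]
By Plancherel's identity,
\[
A_\eps=\frac1{2\pi}\int_\R a(\xi)d\xi\leq\frac1{2\pi}\int_\R\min\Big(T,\frac{1+8\beta^2A_\eps}{\xi^2}\Big)d\xi=\frac2\pi\sqrt{T(1+8\beta^2A_\eps)} .
\]
Since $4/\pi^2<\frac12$, this gives $A_\eps^2\leq T+4\beta^2TA_\eps$. We know from \eqref{e.defA} that $A_\eps$ is finite, so $A_\eps\leq\sqrt T+4\beta^2T$. Finally, $A_\eps\uparrow A_0$ by monotone convergence.
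\end{proof}

\subsection{Conclusion}

Let $f$ be a plane wave as in Lemma~\ref{l.ito}. By \eqref{e.defqeps}, each pairing with $(q^\eps)^{\otimes m}$ is the pairing with $q^{\otimes m}$ multiplied by $(Z/(Z+\eps))^m$. This factor increases to $1$ on $\{Z>0\}$, and $q$ vanishes on $\{Z=0\}$. By \eqref{e.bdB}, Lemma~\ref{l.overlap} and dominated convergence,
\[
\Lambda_0(f)=\lim_{\eps\downarrow0}\Lambda_\eps(f)=0 .
\]

It remains to enlarge the class of test functions. By \eqref{e.bdB} and Lemma~\ref{l.overlap} again,
\begin{equation}\label{e.meas}
\Lambda_0(f)=\int_{[0,T]\times\R^{nd}}f\,d\nu+\int_{(0,T)\times\R^{nd}}(\partial_t+\tfrac12\Delta)f\,d\nu'
\end{equation}
for two finite signed measures $\nu,\nu'$ that do not depend on $f$. By Fourier inversion, any $f\in C_c^\infty(\R^{1+nd})$ is an integral of plane waves against a Schwartz function. Hence $\Lambda_0(f)=0$ for such $f$, by Fubini's theorem.

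Now let $f\in C_b^{1,2}([0,T]\times\R^{nd})$. Extend it by $f(0,\cdot)$ for $t<0$ and by $f(T,\cdot)$ for $t>T$. Mollify it at scale $1/m$ and multiply by $\chi(t/m,\x/m)$, where $\chi\in C_c^\infty(\R^{1+nd})$ equals $1$ near the origin. The resulting $f_m\in C_c^\infty$ converge to $f$ boundedly and pointwise on $[0,T]\times\R^{nd}$. Likewise $(\partial_t+\frac12\Delta)f_m\to(\partial_t+\frac12\Delta)f$ boundedly and pointwise on $(0,T)\times\R^{nd}$. So \eqref{e.meas} gives $\Lambda_0(f)=\lim_m\Lambda_0(f_m)=0$, which is \eqref{e.main}.

To finish, take $n=1$ and $f\equiv1$. Then $\cB(1,q)=\cR(q)(\int q-1)=0$, because either $\int q=1$ or $q=0$. Thus $\Lambda_0(1)=0$ says that $\bfP(Z(T)>0)=1$, and our convention on $\{Z(T)=0\}$ has no effect on $Q_n$. \qed

\appendix

\section{Basics about stochastic heat equation}\label{s.app}

The material here is classical; compare \cite{Wal,BC,AKQ}. Write $m_t=G_t\star\mu_0$.

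\begin{proof}[Proof of Lemma~\ref{l.she}]
We first check that there is $C=C(\beta,R,T)$ with
\begin{equation}\label{e.second}
\bfE\,u(t,x)^2\leq C\,m_t(x)^2,\qquad0<t\leq T,\quad x\in\R^d.
\end{equation}
For colored noise, $u(t,x)/m_t(x)$ is an average of lognormal variables, each with second moment $e^{\beta^2R(0)t}$, so Jensen's inequality applies. For white noise, Minkowski's inequality reduces the claim to the case where $\mu_0$ is a point mass. Then $G_s^2=(4\pi s)^{-1/2}G_{s/2}$ gives, with $s_0=0$ and $s_{k+1}=t$,
\[
\int_{\R^k}p_k^2\,d\mathbf y=m_t(x)^2(4\pi)^{-k/2}\,t^{1/2}\prod_{j=1}^{k+1}(s_j-s_{j-1})^{-1/2}.
\]
Integrating in $\mathbf s$, we find that the $k$-th term of \eqref{e.chaos} has second moment
\[
m_t(x)^2\,\frac{\sqrt\pi\,(\beta^2\sqrt t/2)^k}{\Gamma(\frac{k+1}2)} .
\]
The terms are orthogonal, and summing over $k$ proves \eqref{e.second}.

(a) For colored noise this is clear from \eqref{e.defu}. For white noise, consider the colored solutions along an approximate identity $\phi\to\delta$. Written as an integral against $\eta$, their $k$-th term has kernel $p_k$ convolved with $\phi(-\,\cdot)$ in each $y_j$. These kernels converge to $p_k$ in $L^2$ and have no larger norm. So $u(t,x)$ is an $L^2(\bfP)$ limit of nonnegative variables, and we may take the version of $u$ to be nonnegative.

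(b) By \eqref{e.second} and the Cauchy--Schwarz inequality, $\bfE\cR(u(t))\leq C\cR(m_t)$. Moreover, $\cR(m_t)$ is at most $R(0)$ for colored noise and at most $(4\pi t)^{-1/2}$ for white noise.

(c) By the Markov property of $w$, each term of \eqref{e.chaos} with $k\geq1$ is $\beta$ times the stochastic convolution of the previous one. Summing over $k$,
\begin{equation}\label{e.mild}
u(t,x)=m_t(x)+\beta\int_0^t\int_{\R^d}G_{t-s}(x-y)u(s,y)\eta_\phi(ds,dy).
\end{equation}
We use the stochastic Fubini theorem \cite[Theorem 2.6]{Wal}. It states that integration in $x$ against a finite measure $\lambda$ commutes with the stochastic integral of a jointly measurable, predictable $g(x;s,y)$, provided that
\[
\int\bfE\int_0^t\cR(|g(x;s,\cdot)|)\,ds\,\lambda(dx)<\infty .
\]
Take $\lambda(dx)=m_t(x)dx$ and $g=\beta e_\xi(x)G_{t-s}(x-y)u(s,y)/m_t(x)$. By \eqref{e.mild}, the inner expectation equals $\operatorname{Var}(u(t,x))/m_t(x)^2$, which is at most $C$ by \eqref{e.second}. We may therefore integrate \eqref{e.mild} against $e_\xi(x)dx$, and for each $t$ we obtain, almost surely,
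\[
U_\xi(t)=e^{-|\xi|^2t/2}\Big(\la e_\xi,\mu_0\ra+\beta\int_0^t\int_{\R^d}e^{|\xi|^2s/2}e_\xi(y)u(s,y)\eta_\phi(ds,dy)\Big).
\]
By (b), the right side is a continuous semimartingale, and the product rule gives the equation in (c).
\end{proof}

\end{document}
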